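# A Short Derivation of the Error Exponents for the Gaussian Channel with Active Noisy Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kim, Lapidoth, and Weissman bounded the error exponents of the Gaussian channel with an active noisy Gaussian feedback link, under an expected block power constraint on the forward link and either an almost-sure or an expected constraint on the feedback link. We give short, self-contained proofs of their bounds. The upper bounds all follow from one identity for the density of the received sequence. Both lower bounds follow from one scheme, which uses the forward channel twice and the feedback channel once. The upper bounds also come out sharper: for a single bit they meet the lower bounds, and so determine the exponent under either constraint.

## 1 Introduction

This paper concerns fixed-blocklength communication over the Gaussian channel when the receiver may code over a noisy Gaussian feedback link. With noise-free feedback and an expected power constraint, the probability of error can decay faster than exponentially [2]. Kim, Lapidoth, and Weissman [1] showed that noise on the feedback link rules this out. Their main result consists of five bounds: an upper and a lower bound on the two-message exponent under each of two feedback power constraints, and an upper bound at arbitrary rates. We prove all five, the upper bounds in stronger form.

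Later work has dealt with achievability for any fixed number of messages [3], peak energy constraints [4], interactive schemes at positive rates [5], and linear codes [6]. In [3] the exact exponent for finitely many messages is described as open. We know of no other proof of the upper bounds of [1], and of no earlier matching converse.

The proofs in [1] use a reference channel for one converse and a chain of six density and volume lemmas for the other. Here both rest on Lemma 1, whose proof is a single cancellation. The scheme of [1] for expected constraints runs an ACK/NACK protocol once in each direction and then retransmits. Here it is obtained by adding one clause to the scheme for almost-sure constraints.

Several ideas are taken from [1]. These are the comparison with a system without feedback, the pairing of the receiver's observations under one message with the transmitter's under the other, and the use of rare, very strong retransmissions and NACKs. In particular, Section 5 is a streamlined form of [1, Section 5]. Combining two runs of a protocol is akin to the cut-and-paste arguments of communication complexity [7]. The shift to the midpoint in Section 4.2 is the Gaussian case of the classical tilting for two codewords [8]. Section 6 ends with the Bretagnolle–Huber inequality [9], whose proof we include.

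## 2 The Problem Statement and Main Results

The message $H$ is uniform on $\{0,\dots,M-1\}$. We scale both noise variances to one and denote the forward and feedback signal-to-noise ratios by

$$S=\mathsf P/\sigma^2>0,\qquad T=\mathsf P_{\rm FB}/\sigma_{\rm FB}^2>0 .$$

A blocklength-$n$ code consists of Borel maps $f_k,g_k$ and a partition of $\mathbb R^n$ into Borel decision regions $\mathcal D_m$. For $k=1,\dots,n$,

$$X_k=f_k(H,Z^{k-1}),\quad Y_k=X_k+N_k,\quad U_k=g_k(Y^k),\quad Z_k=U_k+V_k,$$

where the $N_k$ and $V_k$ are standard Gaussians, independent of each other and of $H$. The receiver guesses $m$ if $\mathbf Y\in\mathcal D_m$. Boldface denotes $n$-tuples, and we abbreviate the encoding rules as $\mathbf X=\mathbf f(H,\mathbf Z)$ and $\mathbf U=\mathbf g(\mathbf Y)$.

The forward link always obeys

$$\mathsf E\|\mathbf X\|^2\le nS, \tag{1}$$

where the expectation includes the average over messages. The feedback link obeys either the almost-sure constraint

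$$\|\mathbf g(\mathbf y)\|^2\le nT,\qquad \mathbf y\in\mathbb R^n, \tag{2}$$

or the expected constraint

$$\mathsf E\|\mathbf U\|^2\le nT. \tag{3}$$

Let $p_{\rm e}^{\rm a.s.}(n,M)$ and $p_{\rm e}^{\exp}(n,M)$ be the corresponding infima of the average probability of error. Let $p_{\rm e}^{\rm NoFB}(n,M)$ be the infimum under (1) without feedback. For each superscript, the reliability function is $E(R)=\varlimsup_n-\frac1n\log p_{\rm e}(n,\lceil e^{nR}\rceil)$. (The proof works equally for lower limits.)

**Almost-Sure Block Power Constraints:** Section 4 shows that

$$\varlimsup_{n\to\infty}-\frac1n\log p_{\rm e}^{\rm a.s.}(n,2)\le \frac S2+2T, \tag{4}$$

and Section 5 that

$$\varliminf_{n\to\infty}-\frac1n\log p_{\rm e}^{\rm a.s.}(n,2)\ge \frac S2+2T. \tag{5}$$

Section 4 also shows that at every rate $R$,

$$E^{\rm a.s.}(R)\le E^{\rm NoFB}(R)+\alpha,\qquad \alpha\triangleq T+\sqrt{T(T+1)}. \tag{6}$$

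Inequality (5) is [1, (12)]. The bounds [1, (11), (13)] are (4) and (6) with $2\sqrt{T(T+1)}$ in place of the smaller quantities $2T$ and $\alpha$.

**Expected Block Power Constraints:** Section 6 shows that for every $n$,

$$p_{\rm e}^{\exp}(n,2)\ge \tfrac14\,e^{-n(2S+2T)}, \tag{7}$$

and Section 7 that

$$\varliminf_{n\to\infty}-\frac1n\log p_{\rm e}^{\exp}(n,2)\ge 2S+2T. \tag{8}$$

Inequality (8) is [1, (15)]. Inequality (7) implies [1, (14)], which bounds the exponent by the larger quantity $(\sqrt{S+1}+\sqrt S)^2+(\sqrt{T+1}+\sqrt T)^2$.

## 3 Some Preliminaries

Fix a code. Write $\mathsf P_m$ and $\mathsf E_m$ for probability and expectation given $H=m$, and $p_m(\mathbf y)$ for the density of $\mathbf Y$ given $H=m$. Let $\varphi$ be the standard Gaussian density on $\mathbb R^n$, and $\mathcal Q$ the scalar Gaussian tail function. For fixed $\mathbf y$, define the random variable

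$$L(\mathbf y)\triangleq\frac{\varphi(\mathbf Z-\mathbf g(\mathbf y))}{\varphi(\mathbf V)}
=\exp\Bigl(-\tfrac12\|\mathbf U-\mathbf g(\mathbf y)\|^2-\langle \mathbf U-\mathbf g(\mathbf y),\mathbf V\rangle\Bigr). \tag{9}$$

This is the factor by which the likelihood of the observed feedback would change had the receiver seen $\mathbf y$ instead of $\mathbf Y$.

**Lemma 1.** *For every message $m$ and every $\mathbf y\in\mathbb R^n$,*

$$p_m(\mathbf y)=\mathsf E_m\bigl[\varphi(\mathbf y-\mathbf X)\,L(\mathbf y)\bigr]. \tag{10}$$

*Proof.* By the chain rule, the density of $(\mathbf Y,\mathbf Z)$ at $(\mathbf y',\mathbf z)$ given $H=m$ is

$$\varphi(\mathbf y'-\mathbf f(m,\mathbf z))\,\varphi(\mathbf z-\mathbf g(\mathbf y')).$$

Write the expectation in (10) as an integral against this density. The second factor cancels the denominator of $L(\mathbf y)$, and the first then integrates over $\mathbf y'$ to one. What remains is $\int\varphi(\mathbf y-\mathbf f(m,\mathbf z))\,\varphi(\mathbf z-\mathbf g(\mathbf y))\,\mathrm d\mathbf z=p_m(\mathbf y)$. □

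We also use the orthogonality that comes from causality. If each $A_k$ is a square-integrable function of $V^{k-1}$ and of a random vector independent of $\mathbf V$, then

$$\mathsf E\langle\mathbf A,\mathbf V\rangle=0,\qquad \mathsf E\langle\mathbf A,\mathbf V\rangle^2=\mathsf E\|\mathbf A\|^2, \tag{11}$$

because $V_k$ is independent of $(A^k,V^{k-1})$. This applies to $\mathbf A=\mathbf U$ and, with $\mathbf N$ in place of $\mathbf V$, to $\mathbf A=\mathbf X$.

When $M=2$ we shall consider two independent runs of the code, one with each message. The variables of the run with message $m$ carry the superscript $(m)$.

## 4 Inachievability under A.S. Power Constraints

Fix a code satisfying (1) and (2). Section 4.1 alone gives both almost-sure upper bounds of [1]. Section 4.2 is needed only for the exact constant in (4).

### 4.1 A Proof of (6)

We turn the code into one without feedback by freezing, for each message, one realization of $\mathbf X$. Put $\eta=n^{-1/4}$. The $o(n)$ terms below depend only on $n$ and $T$. Let $\mathcal G_m$ be the event that

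$$\|\mathbf X\|^2\le(1+\eta)\,\mathsf E_m\|\mathbf X\|^2,\qquad \bigl|\|\mathbf V\|^2-n\bigr|\le\eta n,\qquad \langle\mathbf U,\mathbf V\rangle\le\eta n .$$

Apply Markov's inequality to the first condition and Chebyshev's to the other two, using $\operatorname{Var}\|\mathbf V\|^2=2n$ and (11). For large $n$ this gives

$$\mathsf P_m(\mathcal G_m)\ge\frac{\eta}{1+\eta}-(2+T)\eta^2\ge\frac\eta2 .$$

On $\mathcal G_m$ we have $\|\mathbf Z\|^2=\|\mathbf U+\mathbf V\|^2\le n(T+1+3\eta)$. Hence, by (2), for all $\mathbf y$,

$$L(\mathbf y)\ge\exp\Bigl(\tfrac12\|\mathbf V\|^2-\tfrac12\bigl(\|\mathbf Z\|+\sqrt{nT}\bigr)^2\Bigr)\ge e^{-n\alpha-o(n)} .$$

Let $e_m(\mathbf x)=\int_{\mathcal D_m^{\rm c}}\varphi(\mathbf y-\mathbf x)\,\mathrm d\mathbf y$ be the probability that the decoder misses $m$ when the fixed word $\mathbf x$ is sent. Integrating (10) over $\mathcal D_m^{\rm c}$ gives

$$\mathsf P_m(\text{error})\ge \frac\eta2\,e^{-n\alpha-o(n)}\,\mathsf E_m\bigl[e_m(\mathbf X)\bigm|\mathcal G_m\bigr].$$

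Choose a value $\mathbf x_m$ taken by $\mathbf X$ on $\mathcal G_m$ at which $e_m$ is at most this conditional mean. The words $\mathbf x_m$ form a code without feedback. Its average energy is at most $(1+\eta)nS$, and its probability of error is at most $e^{n\alpha+o(n)}\,\mathsf P(\text{error})$.

To meet (1) exactly, divide the words by $\sqrt{1+\eta}$ and let the receiver undo the scaling. The noise then has variance $1+\eta$, so its density is at most $\varphi(\mathbf w)e^{\eta\|\mathbf w\|^2/2}$. On the ball $\|\mathbf w\|^2\le n^{9/8}$ this is at most $\varphi(\mathbf w)e^{o(n)}$. By the Chernoff bound with $\mathsf E e^{\|\mathbf N\|^2/4}=2^{n/2}$, the noise leaves the ball with probability at most $2^{n/2}e^{-n^{9/8}/8}$. Thus, for large $n$ and all $M$,

$$p_{\rm e}^{\rm NoFB}(n,M)\le e^{n\alpha+o(n)}\,p_{\rm e}^{\rm a.s.}(n,M)+2^{n/2}e^{-n^{9/8}/8}. \tag{12}$$

The last term decays faster than exponentially, so (6) follows. Since $p_{\rm e}^{\rm NoFB}(n,2)=\mathcal Q(\sqrt{nS})$, inequality (12) also bounds the two-message exponent by $S/2+\alpha$.

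**Note:** It matters that $\mathbf x_m$ comes from a run with message $m$. In [1, Section 4] one feedback sequence serves both messages, and the step [1, (45)] needs control of $\|\mathbf f(1-H,\mathbf Z)\|^2$, which (1) does not provide. Indeed, in the scheme of [1, Section 5] every $\mathbf z$ triggers an exponentially strong retransmission under at least one message. The argument above avoids this step.

### 4.2 A Proof of (4)

Take two independent runs, and set $\mathbf C=\frac12(\mathbf X^{(1)}+\mathbf X^{(0)})$ and $\mathbf B=\frac12(\mathbf X^{(1)}-\mathbf X^{(0)})$. By (1), $\mathsf E\|\mathbf B\|^2\le nS$. By Lemma 1,

$$2\,\mathsf P(\text{error})\ge\int\min_m p_m(\mathbf y)\,\mathrm d\mathbf y\ge\mathsf E\int\min_m\bigl\{\varphi(\mathbf y-\mathbf X^{(m)})\,L^{(m)}(\mathbf y)\bigr\}\,\mathrm d\mathbf y .$$

Substitute $\mathbf y=\mathbf C+\mathbf w$ and use $\varphi(\mathbf w\pm\mathbf B)\ge\varphi(\mathbf w)e^{-\|\mathbf B\|^2/2-|\langle\mathbf B,\mathbf w\rangle|}$. The integral becomes an expectation over an independent standard Gaussian vector $\mathbf W$. Put $\mathbf A^{(m)}=\mathbf U^{(m)}-\mathbf g(\mathbf C+\mathbf W)$, so that $\|\mathbf A^{(m)}\|^2\le4nT$ by (2). Then (9) gives

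$$2\,\mathsf P(\text{error})\ge\mathsf E\exp\Bigl(-\tfrac12\|\mathbf B\|^2-2nT-|\langle\mathbf B,\mathbf W\rangle|-\sum_{m=0}^1|\langle\mathbf A^{(m)},\mathbf V^{(m)}\rangle|\Bigr).$$

The vector $\mathbf B$ is independent of $\mathbf W$, and $A^{(m)}_k$ involves the feedback noises only up to time $k-1$. So (11) bounds the second moments of the three inner products by $nS$, $4nT$, and $4nT$. Jensen's inequality now yields

$$2\,\mathsf P(\text{error})\ge\exp\Bigl(-\frac{nS}2-2nT-\sqrt{nS}-4\sqrt{nT}\Bigr),$$

which proves (4).

## 5 Achievability under A.S. Power Constraints

### 5.1 The Scheme

Represent the bit by $\theta=(-1)^H$, and set

$$a=\sqrt{(n-1)S},\qquad b=\sqrt{(n-1)T},\qquad t=n^{1/4}.$$

We take $n$ large, so that in particular $t<a$ and $b+t<n$. All channel inputs not specified below are zero.

1. The transmitter sends $X_1=\theta a$.
2. The receiver forms the tentative guess $\theta'=\operatorname{sgn}Y_1\in\{\pm1\}$ and sends $U_1=\theta' b$.
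3. If $|Z_1-\theta b|>t$, the transmitter retransmits by sending $X_2=2n\theta$.
4. The receiver guesses $\operatorname{sgn}Y_2$ if $|Y_2|>n$, and $\theta'$ otherwise.

### 5.2 Analysis

Constraint (2) holds because $b^2\le nT$. On the event

$$|N_1|\le t,\qquad |V_1|\le t, \tag{13}$$

we have $\theta'=\theta$ and there is no retransmission. This event fails with probability at most $4e^{-\sqrt n/2}$. Hence $\mathsf E\|\mathbf X\|^2\le a^2+16n^2e^{-\sqrt n/2}\le nS$ for large $n$.

If $|N_2|<n$, the final guess is $\theta$ when there is a retransmission and $\theta'$ when there is none. An error therefore requires either $|N_2|\ge n$ or

$$\theta'\ne\theta\quad\text{and}\quad|Z_1-\theta b|\le t. \tag{14}$$

In the latter case $\theta N_1\le-a$. Moreover $U_1=-\theta b$, so $\theta V_1\ge2b-t$. By independence,

$$\mathsf P(\text{error})\le\mathcal Q(a)\,\mathcal Q(2b-t)+2\mathcal Q(n).$$

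Since $\mathcal Q(x)\le e^{-x^2/2}$ for $x\ge0$, this proves (5).

## 6 Inachievability under Expected Power Constraints

Fix a two-message code satisfying (1) and (3). Apply Jensen's inequality to the logarithm of (10). The inner product in (9) has mean zero by (11), so for every $\mathbf y$,

$$-\log p_0(\mathbf y)\le\frac n2\log2\pi+\frac12\mathsf E\|\mathbf y-\mathbf X^{(0)}\|^2+\frac12\mathsf E\|\mathbf g(\mathbf y)-\mathbf U^{(0)}\|^2 .$$

Average this over $\mathbf y=\mathbf Y^{(1)}$, the output of the independent run with message 1. Here $\mathbf g(\mathbf Y^{(1)})=\mathbf U^{(1)}$, and (11) gives

$$\mathsf E\|\mathbf Y^{(1)}-\mathbf X^{(0)}\|^2=\mathsf E\|\mathbf X^{(1)}-\mathbf X^{(0)}\|^2+n .$$

In any run, the differential entropy of the output is finite and satisfies

$$h(\mathbf Y)\ge\sum_{k=1}^n h(Y_k\mid Y^{k-1},X_k)=\frac n2\log2\pi e .$$

The relative entropy $D(p_1\|p_0)=-\mathsf E\log p_0(\mathbf Y^{(1)})-h(\mathbf Y^{(1)})$ therefore satisfies

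$$D(p_1\|p_0)\le\frac12\mathsf E\|\mathbf X^{(1)}-\mathbf X^{(0)}\|^2+\frac12\mathsf E\|\mathbf U^{(1)}-\mathbf U^{(0)}\|^2 . \tag{15}$$

Since $\frac12\|\mathbf x-\mathbf x'\|^2\le\|\mathbf x\|^2+\|\mathbf x'\|^2$, constraints (1) and (3) bound the right-hand side by $2nS+2nT$.

Finally, put $\bar p=(p_0+p_1)/2$. Then $\min\{p_0,p_1\}\ge p_0p_1/(2\bar p)$, and Jensen's inequality gives

$$4\,\mathsf P(\text{error})\ge2\int\min\{p_0,p_1\}\ge\int p_1\frac{p_0}{\bar p}\ge e^{D(p_1\|\bar p)-D(p_1\|p_0)}\ge e^{-D(p_1\|p_0)}. \tag{16}$$

This proves (7).

## 7 Achievability under Expected Power Constraints

**The Scheme:** Use the scheme of Section 5.1 with one clause added to Step 2: *if $|Y_1|<a-t$, the receiver sends the NACK $U_1=2n$ instead of $\theta'b$.*

**Analysis:** On the event (13) there is neither a NACK nor a retransmission. As before, these symbols add at most $16n^2e^{-\sqrt n/2}$ to the expected energy on each link, so (1) and (3) hold for large $n$.

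An error again requires $|N_2|\ge n$ or (14). If (14) occurs with a NACK, then $V_1\le b+t-2n\le-n$. If it occurs without a NACK, then $\theta V_1\ge 2b-t$ as before, but now $\theta Y_1\le-(a-t)$, so $\theta N_1\le-(2a-t)$. Hence

$$\mathsf P(\text{error})\le\mathcal Q(2a-t)\,\mathcal Q(2b-t)+3\mathcal Q(n),$$

which proves (8).

## 8 Summary and Possible Extensions

We have derived the bounds of [1] from one identity and one three-symbol scheme. The exponents achieved in [1] turn out to be optimal. For a single bit, the best exponent under the almost-sure and the expected feedback constraint is, respectively,

$$\frac{\mathsf P}{2\sigma^2}+\frac{2\mathsf P_{\rm FB}}{\sigma_{\rm FB}^2}\qquad\text{and}\qquad\frac{2\mathsf P}{\sigma^2}+\frac{2\mathsf P_{\rm FB}}{\sigma_{\rm FB}^2}.$$

Section 6 extends to any fixed number $M$ of messages. Inequality (15) holds for every pair of messages, and $\sum_{i\ne j}\|\mathbf x_i-\mathbf x_j\|^2\le2M\sum_i\|\mathbf x_i\|^2$. Averaging over the $M(M-1)$ ordered pairs yields one with $D(p_i\|p_j)\le\frac{nM}{M-1}(S+T)$. Since $\mathsf P(\text{error})\ge\frac1M\int\min\{p_i,p_j\}$, the computation in (16) gives

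$$p_{\rm e}^{\exp}(n,M)\ge\frac1{2M}\exp\Bigl(-\frac{nM}{M-1}(S+T)\Bigr).$$

Palacio-Baus and Devroye [3, Theorem 2] show that the exponent $\frac M{M-1}(S+T)$ is achievable under (1) and (3), so it too is optimal.

Lemma 1 does not depend on Gaussianity. For discrete memoryless links whose feedback transition law $w_{\rm FB}$ is positive, the same proof applies with $L(\mathbf y)=w_{\rm FB}^n(\mathbf Z|\mathbf g(\mathbf y))/w_{\rm FB}^n(\mathbf Z|\mathbf U)$. If the feedback link is binary symmetric with crossover probability $0<\epsilon\le1/2$, then $L\ge(\epsilon/(1-\epsilon))^n$ everywhere. Freezing the best realization of $\mathbf X$ for each message shows that feedback adds at most $\log\frac{1-\epsilon}{\epsilon}$ to the reliability function. This is [1, (153)].

We do not know whether $\alpha$ in (6) can be replaced by $2T$ at all rates.
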